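\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tV}{\tilde{\mathcal{V}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\law}{\operatorname{Law}}

\title{A short proof of entropy chaos for\\ ergodic McKean--Vlasov control problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Albeverio, De Vecchi, Romano and Ugolini on ergodic control problems with quadratic control cost and convex mean-field interaction: the law on path space of any fixed number of optimally controlled particles converges in relative entropy to a product of McKean--Vlasov laws. The proof compares the $N$-particle potential pointwise with the tangent to the mean-field cost at the minimizer. It works under the original hypotheses and yields an error bound, which is of order $1/N$ for bounded pair potentials.
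\end{abstract}

\section{Introduction}

This paper concerns the controlled equation in $\R^n$
\begin{equation}\label{eq:SDE}
dX_t=\alpha(X_t)\,dt+\sqrt2\,dW_t
\end{equation}
with the ergodic cost
\begin{equation}\label{eq:cost}
\limsup_{T\to\infty}\frac1T\int_0^T\E\Big[\frac{|\alpha(X_t)|^2}{2}+\cV(X_t,\law(X_t))\Big]dt,
\end{equation}
and its approximation by $N$ cooperating particles, each of which sees the empirical measure of the others in place of $\law(X_t)$. Albeverio, De Vecchi, Romano and Ugolini \cite{ADRU} identified the optimal controls as the logarithmic gradients of densities $\rho_0$ and $\rho_{0,N}$ that minimize two energy functionals. Let $\PP_0$ and $\PP_{0,N}$ be the laws on $[0,T]$ of the stationary diffusions with these drifts. The main theorem of \cite[Section 7]{ADRU} states that the $k$-particle marginals satisfy $\cH(\PP_{0,N}^{(k)}|\PP_0^{\otimes k})\to0$, where $\cH$ is the relative entropy. Our aim is to prove this theorem directly.

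The proof in \cite{ADRU}, which builds on \cite{Strong}, has several stages. De Finetti's theorem gives the convergence of the energies. The convergence of their kinetic and potential parts is obtained by differentiating perturbed minimization problems, with the help of compactness in weighted Sobolev spaces. Kac's chaos is proved next, and is upgraded to entropy chaos by a theorem of Hauray and Mischler \cite{HM} that rests on the HWI inequality. Later, De Vecchi and Rigoni \cite{DR} treated finite horizon problems by optimal transport. Borasi, De Vecchi and Ugolini \cite{BDU} gave a general qualitative criterion for entropy chaos on path space, whose inputs include entropy bounds and the convergence of marginals and drifts.

We use none of these stages, and estimate a single quantity, the relative Fisher information $I_N$ of $\rho_{0,N}$ with respect to $\rho_0^{\otimes N}$. By convexity, the $N$-particle potential lies above a sum of one-particle potentials, up to a small self-interaction error. Comparison with the product state then gives $I_N=o(N)$ (Theorem \ref{thm:fisher}). The entropy at time zero is at most a constant times $I_N$, by a logarithmic Sobolev inequality in dimension $n$ (Theorem \ref{thm:static}). The entropy produced on $[0,T]$ is at most $TI_N/4$, by Girsanov's theorem. Together these bounds give the main result, Theorem \ref{thm:main}.

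The ingredients have precedents. For pair potentials of positive type, the comparison with one-particle potentials is a standard step in the theory of the mean-field Bose gas \cite{Sei,GS}. For convex functionals regularized by entropy, the same tangent inequality is used in \cite{CRW,Nit,CNZ}. Claisse, Conforti, Ren and Wang \cite{CCRW} studied the one-particle energy considered here, and bounded the relative Fisher information by the excess energy. Logarithmic Sobolev inequalities for ground states go back to Rosen \cite{Rosen} and Davies and Simon \cite{DS}, and the use of a spectral gap to remove the additive constant goes back to Rothaus \cite{Rot}; Lemma \ref{lem:LSI} is a direct version of that argument. The use of Girsanov's theorem and superadditivity at the end is as in \cite{Strong,ADRU}. What we add is this route to the theorem, together with Lemma \ref{lem:self}, which controls the self-interaction of a general nonlinear $\cV$.

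Section \ref{sec:setting} contains the hypotheses and the textbook facts we need. Section \ref{sec:limit} shows that $\sqrt{\rho_0}$ is a ground state. Sections \ref{sec:N}, \ref{sec:static} and \ref{sec:path} treat the Fisher information, the invariant measures and the laws on path space. Section \ref{sec:norm}, which is not needed for the rest, weakens one of the hypotheses. No result of \cite{ADRU} is used.

\section{Setting and hypotheses}\label{sec:setting}

Give $\mathcal P(\R^n)$ the weak topology, and identify densities with the measures they define. For $\cV:\R^n\times\mathcal P(\R^n)\to\R$ put $\tV(\mu)=\int\cV(x,\mu)\,\mu(dx)$. The G\^ateaux derivative $\partial_\mu\cV(x,\cdot,\mu)$ is the bounded continuous function such that, for all $\mu'$,
\[
\frac{d}{dt}\Big|_{t=0^+}\cV(x,\mu+t(\mu'-\mu))=\int\partial_\mu\cV(x,y,\mu)\,(\mu'-\mu)(dy),
\]
normalized, as in \cite[Section 2]{ADRU}, by
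\begin{equation}\label{eq:norm}
\int\partial_\mu\cV(x,y,\mu)\,\mu(dy)=0.
\end{equation}
The following are the hypotheses of \cite{ADRU}.

\begin{itemize}
\item \textbf{Hypotheses $\cV$.}
\begin{enumerate}[i.]
\item $\cV$ is continuous.
\item There is a positive function $V$, tending to $+\infty$ at infinity, with $|\partial^\beta V|\le C_\beta V$ for $|\beta|\le2$ and $V(x)\le C_1V(y)e^{C_2|x-y|}$, such that
\[
V(x)-c_1\le\cV(x,\mu)\le c_2V(x)+c_3 .
\]
\item The derivative exists and $-D_0\le\partial_\mu\cV(x,y,\mu)\le D_1+D_2V(x)V(y)$. If $\int V\,d\mu<\infty$, the function
\[
\partial_\mu\tV(y,\mu):=\cV(y,\mu)+\int\partial_\mu\cV(x,y,\mu)\,\mu(dx)
\]
is of class $C^{n/2+\delta}$ in $y$ for some $\delta>0$.
\end{enumerate}
\item \textbf{Hypothesis C$\cV$.} $\tV$ is convex.
\item \textbf{Hypothesis Q$V$.} $V(x)=\bar V(|x|)$, where $\bar V$ is increasing and $C^1$, $\bar V(r)\ge e_1r^{2+\epsilon}-e_2$ with $e_1,\epsilon>0$, and $\bar V'\le e_3\bar V^{3/2}$.
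\end{itemize}

The letter $C$ denotes constants that depend only on $n$, $\cV$ and $V$. Hypothesis Q$V$ will enter only through the following consequence of it and of $\cV$ii:
\begin{equation}\label{eq:growth}
|x|^2+\sup_{|y|\le|x|+1}V(y)\le C(1+V(x)).
\end{equation}
We also note that along a segment $\mu_t=(1-t)\mu_0+t\mu_1$ the function $t\mapsto\cV(x,\mu_t)$ is continuous, and for $t<1$ has right derivative
\begin{equation}\label{eq:segment}
\int\partial_\mu\cV(x,y,\mu_t)\,(\mu_1-\mu_0)(dy).
\end{equation}
Indeed, $\mu_{t+h}=\mu_t+\frac h{1-t}(\mu_1-\mu_t)$ and $\mu_1-\mu_t=(1-t)(\mu_1-\mu_0)$.

The Fisher information $I(\rho)=4\int|\nabla\sqrt\rho|^2$ is convex in $\rho$ \cite[Theorem 7.8]{LL}. Its relative version is
\[
I(\rho|\sigma)=4\int\big|\nabla\sqrt{\rho/\sigma}\big|^2\sigma=\int|\nabla\log(\rho/\sigma)|^2\rho .
\]
We write $\cH(P|Q)=\int\log\frac{dP}{dQ}\,dP$, with value $+\infty$ unless $P\ll Q$.

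\begin{proposition}[Standard facts]\label{prop:std}
\leavevmode
\begin{enumerate}[i.]
\item Let $G:\R^d\to\R$ be continuous and tend to $+\infty$ at infinity. The form domain $H^1\cap L^2(|G|dx)$ of $-2\Delta+G$ embeds compactly in $L^2$ and contains $C_c^\infty$ as a dense subspace. The spectrum is discrete and the lowest eigenvalue is simple. It has a strictly positive $C^1$ eigenfunction, the ground state, which is $C^2$ if $G$ is locally H\"older.
\item Let $\rho$ be a strictly positive $C^1$ probability density on $\R^d$ with $I(\rho)<\infty$. The equation $dX_t=\nabla\log\rho(X_t)dt+\sqrt2\,dW_t$ with $X_0\sim\rho$ has a global solution, unique in law, and $X_t\sim\rho$ for all $t$. If $\PP_\rho$ is its law on $C([0,T];\R^d)$ and $\sigma$ is another such density, then
\begin{equation}\label{eq:girsanov}
\cH(\PP_\rho|\PP_\sigma)\le\cH(\rho|\sigma)+\frac T4\,I(\rho|\sigma).
\end{equation}
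\item Let $S$ be a Polish space, $Q\in\mathcal P(S)$, and let $P\in\mathcal P(S^N)$ be symmetric, with marginals $P^{(k)}$. Let $P_i(\cdot|x)$ be the conditional law of $x^i$ given the other coordinates. Then
\begin{equation}\label{eq:product}
\lfloor N/k\rfloor\,\cH(P^{(k)}|Q^{\otimes k})\le\cH(P|Q^{\otimes N})\le\sum_{i=1}^N\int\cH\big(P_i(\cdot|x)\,\big|\,Q\big)\,P(dx).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For i see \cite[Sections XIII.12 and XIII.14]{RS} and \cite[Chapters 4, 8 and 9]{GT}. The stationary solution in ii is constructed in \cite{Carlen}, and uniqueness in law holds because the drift is locally bounded. Stop both processes when they leave the ball of radius $R$, at time $\tau_R$. By Girsanov's theorem the relative entropy of the stopped laws is
\[
\cH(\rho|\sigma)+\frac14\,\E_{\PP_\rho}\int_0^{T\wedge\tau_R}|\nabla\log(\rho/\sigma)|^2(X_t)\,dt .
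\]
Stationarity, and lower semicontinuity of $\cH$ as $R\to\infty$, give \eqref{eq:girsanov}. The inequalities in iii are the superadditivity of entropy \cite{Csi} and its tensorization \cite[Proposition 5.6]{Led}.
\end{proof}

\section{The McKean--Vlasov minimizer}\label{sec:limit}

Let $\cQ=H^1(\R^n)\cap L^2(V dx)$, with norm $\|\psi\|_\cQ^2=\int|\nabla\psi|^2+(1+V)\psi^2$. For a probability density $\rho$ with $\sqrt\rho\in\cQ$, the stationary cost \eqref{eq:cost} of the control $\nabla\log\rho$ is
\[
\cE(\rho)=\tfrac12I(\rho)+\tV(\rho).
\]
The factor in front of $I$ varies between the formulas of \cite{ADRU}, and we take the one dictated by \eqref{eq:cost}. Another factor amounts to multiplying $\cV$ and $V$ by a constant, which preserves the hypotheses.

\begin{lemma}\label{lem:tangent}
Assume $\cV$ and C$\cV$. Then $\cE$ has a unique minimizer $\rho_0=\phi_0^2$. Put $\lambda=\cE(\rho_0)$ and $U=\partial_\mu\tV(\cdot,\rho_0)$. Then $V-C\le U\le C(1+V)$, and
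\begin{equation}\label{eq:tangent}
\int U\,d\mu\le\tV(\mu)\qquad\text{whenever }\int V\,d\mu<\infty .
\end{equation}
Moreover $\phi_0\in C^2$ is the ground state of $-2\Delta+U$, with eigenvalue $\lambda$, and for all $\psi\in\cQ$
\begin{equation}\label{eq:gs}
q(\psi):=\int2|\nabla\psi|^2+(U-\lambda)\psi^2=2\int|\nabla(\psi/\phi_0)|^2\rho_0 .
\end{equation}
\end{lemma}

\begin{proof}
The square roots of a minimizing sequence are bounded in $\cQ$. A subsequence converges weakly in $H^1$, strongly in $L^2$ and almost everywhere. By $\cV$i, $\cV$ii and Fatou's lemma, the square of the limit is a minimizer $\rho_0$. The bounds on $U$ follow from $\cV$ii and $\cV$iii, and \eqref{eq:norm} gives $\int U\rho_0=\tV(\rho_0)$.

Let $\int V d\mu<\infty$ and $\mu_t=(1-t)\rho_0+t\mu$. As $t\downarrow0$,
\[
\frac{\tV(\mu_t)-\tV(\rho_0)}t=\int\cV(x,\mu_t)\,(\mu-\rho_0)(dx)+\int\frac{\cV(x,\mu_t)-\cV(x,\rho_0)}t\,\rho_0(dx)\longrightarrow\int U\,d(\mu-\rho_0).
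\]
Dominated convergence applies because both integrands are $O(1+V(x))$, by $\cV$ii, $\cV$iii and \eqref{eq:segment}. By convexity the left side is at most $\tV(\mu)-\tV(\rho_0)$, which proves \eqref{eq:tangent}.

Now take $\mu=\psi^2$ with $\psi\in\cQ$ and $\|\psi\|_2=1$. Since $\rho_0$ is a minimizer and $I$ is convex,
\[
0\le\frac{\cE(\mu_t)-\cE(\rho_0)}t\le\frac{I(\mu)-I(\rho_0)}2+\frac{\tV(\mu_t)-\tV(\rho_0)}t\longrightarrow q(\psi).
\]
Thus $q\ge0=q(\phi_0)$, so $\phi_0$ is the ground state and Proposition \ref{prop:std}\,i applies. By \eqref{eq:tangent} we have $\cE(\psi^2)\ge\lambda+q(\psi)$, so the minimizer is unique.

For $\psi\in C_c^\infty$, \eqref{eq:gs} follows from $2\Delta\phi_0=(U-\lambda)\phi_0$ by integration by parts. It extends to $\cQ$ by density, since $q$ is continuous on $\cQ$.
\end{proof}

\section{The $N$-particle problem and its Fisher information}\label{sec:N}

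For $N\ge2$ and $x=(x^1,\dots,x^N)\in\R^{nN}$ put
\[
\mu_x=\frac1N\sum_j\delta_{x^j},\qquad\mu_x^i=\frac1{N-1}\sum_{j\ne i}\delta_{x^j},\qquad\cV_N(x)=\sum_i\cV(x^i,\mu_x^i).
\]
The energy per particle is $\cE_N(\rho)=\frac1N\big(\frac12I(\rho)+\int\cV_N\rho\big)$. By Proposition \ref{prop:std}\,i it has a unique minimizer $\rho_{0,N}$, the square of the ground state of $-2\Delta+\cV_N$. This density is strictly positive and $C^1$, and it is symmetric by uniqueness. We set
\[
\lambda_N=\cE_N(\rho_{0,N}),\qquad I_N=I(\rho_{0,N}|\rho_0^{\otimes N}),\qquad\eta_N=\E\,\cV(Y^1,\mu_Y^1)-\tV(\rho_0),
\]
where $Y=(Y^1,\dots,Y^N)$ has independent coordinates with law $\rho_0$.

\begin{theorem}\label{thm:fisher}
Assume $\cV$ and C$\cV$. Then $\eta_N\to0$ and
\begin{equation}\label{eq:fisher}
0\le\frac{I_N}{2N}\le\lambda_N-\lambda+\frac C{\sqrt N}\le\eta_N+\frac C{\sqrt N}.
\end{equation}
In particular $\lambda_N\to\lambda$ and $I_N/N\to0$.
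\end{theorem}

We want to apply \eqref{eq:tangent} to the empirical measure $\mu_x$. Since $\cV_N$ involves $\mu_x^i$ instead, we first bound the effect of a particle on its own cost.

\begin{lemma}\label{lem:self}
Assume $\cV$ and C$\cV$. For all $x\in\R^{nN}$,
\[
\sum_iU(x^i)\le\cV_N(x)+\frac C{\sqrt N}\sum_i(1+V(x^i)).
\]
\end{lemma}

\begin{proof}
Fix $i$ and write $z=x^i$, $\nu=\mu_x^i$, $\nu_t=(1-t)\nu+t\delta_z$, so that $\nu_{1/N}=\mu_x$. Let $g(t)=\cV(z,\nu_t)$ and $f_t=\partial_\mu\cV(z,\cdot,\nu_t)$. By \eqref{eq:segment}, the right derivative of $g$ is $g'(t)=f_t(z)-\int f_t\,d\nu$. By \eqref{eq:norm}, $tf_t(z)+(1-t)\int f_t\,d\nu=0$. Hence $\cV$iii gives two bounds:
\[
g'(t)\le D_0+D_1+D_2V(z)^2,\qquad t\,g'(t)=-\int f_t\,d\nu\le D_0 .
\]
Their geometric mean gives $g'(t)\le C(1+V(z))\,t^{-1/2}$. Integrating over $(0,1/N)$, we get
\begin{equation}\label{eq:self}
\cV(x^i,\mu_x)-\cV(x^i,\mu_x^i)\le CN^{-1/2}(1+V(x^i)).
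\end{equation}
Sum over $i$, and use $\sum_iU(x^i)\le N\tV(\mu_x)=\sum_i\cV(x^i,\mu_x)$, which is \eqref{eq:tangent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fisher}]
Realize the $Y^j$ as one infinite sequence. By the law of large numbers, $\mu_Y^1\to\rho_0$ weakly almost surely. So $\eta_N\to0$ by $\cV$i and dominated convergence, with bound $C(1+V(Y^1))$. Let $X\sim\rho_{0,N}$. By $\cV$ii and minimality,
\begin{equation}\label{eq:trial}
\E V(X^1)-c_1\le\lambda_N\le\cE_N(\rho_0^{\otimes N})=\lambda+\eta_N .
\end{equation}
In particular $\E V(X^1)\le C$.

By Fubini's theorem, $\sqrt{\rho_{0,N}}$ belongs to $\cQ$ as a function of $x^i$ for almost all values of the other variables. Apply \eqref{eq:gs} in $x^i$, integrate over the other variables and sum over $i$:
\begin{equation}\label{eq:identity}
\frac{I_N}{2N}=\frac{I(\rho_{0,N})}{2N}+\E U(X^1)-\lambda
=\lambda_N-\lambda+\frac1N\E\Big[\sum_iU(X^i)-\cV_N(X)\Big].
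\end{equation}
By Lemma \ref{lem:self} the last term is at most $C/\sqrt N$. With \eqref{eq:trial}, this proves \eqref{eq:fisher}.
\end{proof}

\section{Entropy of the invariant measures}\label{sec:static}

\begin{theorem}\label{thm:static}
Assume $\cV$, C$\cV$ and Q$V$. There is a constant $\kappa$, independent of $N$, such that
\[
\cH(\rho_{0,N}|\rho_0^{\otimes N})\le\kappa I_N .
\]
\end{theorem}

The proof needs two facts about the one-particle ground state. Both are stated under the hypotheses of the theorem.

\begin{lemma}\label{lem:lower}
We have $-\log\phi_0\le C(1+V)$.
\end{lemma}

\begin{proof}
Let $m=\min_{|y|\le1}\phi_0(y)>0$. It suffices to consider $x$ with $R=|x|\ge1$. By \eqref{eq:growth}, on the annulus $1\le|y|\le R+1$ we have $\Delta\phi_0=\frac12(U-\lambda)\phi_0\le a^2\phi_0$, where $a>0$ and $a^2=C(1+V(x))$. Put
\[
b=a+n,\qquad h(y)=m\big(e^{-b|y|}-e^{-b(R+1)}\big).
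\]
On the annulus $\Delta h\ge(b^2-(n-1)b)\,me^{-b|y|}\ge a^2h$, and on its boundary $h\le\phi_0$. The maximum principle gives $\phi_0(x)\ge h(x)\ge\frac m2e^{-bR}$. Finally $bR\le b^2+R^2\le C(1+V(x))$ by \eqref{eq:growth}.
\end{proof}

\begin{lemma}\label{lem:LSI}
There is $\kappa$ such that $\cH(\psi^2|\rho_0)\le\kappa I(\psi^2|\rho_0)$ for all $\psi\in\cQ$ with $\psi\ge0$ and $\|\psi\|_2=1$.
\end{lemma}

\begin{proof}
Put $w=\psi-\phi_0$. We show that $\cH(\psi^2|\rho_0)\le C\|w\|_\cQ^2$ and that $\|w\|_\cQ^2\le Cq(\psi)$. This suffices, because $2q(\psi)=I(\psi^2|\rho_0)$ by \eqref{eq:gs}.

The function $F(s)=s^2\log s^2-s^2+1$ has $F(1)=F'(1)=0$ and $F''(s)=4+4\log s$. Hence $F(s)\le2(s-1)^2(1+\log_+s)$ for $s\ge0$. Since $\psi/\phi_0\le(1+|w|)\max(1,1/\phi_0)$, Lemma \ref{lem:lower} gives $\log_+(\psi/\phi_0)\le C(1+V+|w|^{4/n})$. Therefore
\[
\cH(\psi^2|\rho_0)=\int F(\psi/\phi_0)\,\rho_0\le C\int w^2\big(1+V+|w|^{4/n}\big)\le C\|w\|_\cQ^2 .
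\]
The last step uses $\|w\|_2\le2$ and the Gagliardo--Nirenberg inequality $\int|w|^{2+4/n}\le C\|\nabla w\|_2^2\|w\|_2^{4/n}$.

Let $\gamma>0$ be the gap between the two lowest eigenvalues of $-2\Delta+U$, and let $r=\int\psi\phi_0\in[0,1]$. Then
\[
\|w\|_2^2=2(1-r)\le2(1-r^2)\le2q(\psi)/\gamma .
\]
Also $q(w)=q(\psi)$ by \eqref{eq:gs}. Since $U\ge V-C$, we get $\|w\|_\cQ^2\le q(w)+C\|w\|_2^2\le Cq(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Apply Lemma \ref{lem:LSI} to the conditional densities in the right inequality of \eqref{eq:product}. Their square roots lie in $\cQ$ almost surely, and their logarithmic gradients are $\nabla_i\log\rho_{0,N}$. Thus
\[
\cH(\rho_{0,N}|\rho_0^{\otimes N})\le\kappa\sum_i\int\big|\nabla_i\log\rho_{0,N}(x)-\nabla\log\rho_0(x^i)\big|^2\rho_{0,N}(x)\,dx=\kappa I_N.\qedhere
\]
\end{proof}

\section{Convergence on path space}\label{sec:path}

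Fix $T>0$. As in \cite{ADRU}, let $\PP_0$ be the law on $[0,T]$ of \eqref{eq:SDE} with $\alpha=\nabla\log\rho_0$ and initial law $\rho_0$. Let $\PP_{0,N}$ be the law of the $N$-particle system with drift $\nabla\log\rho_{0,N}$ and initial law $\rho_{0,N}$. Both are well defined by Proposition \ref{prop:std}\,ii. That these drifts solve the two control problems is a separate result \cite[Sections 3 and 4]{ADRU}, which we neither use nor reprove.

\begin{theorem}\label{thm:main}
Assume $\cV$, C$\cV$ and Q$V$. For all $N\ge2$, $1\le k\le N$ and $T>0$,
\[
\cH\big(\PP_{0,N}^{(k)}\,\big|\,\PP_0^{\otimes k}\big)\le C\,(1+T)\,k\,\big(|\eta_N|+N^{-1/2}\big).
\]
In particular, for fixed $k$ and $T$, the left side tends to $0$ as $N\to\infty$.
\end{theorem}

\begin{proof}
The law $\PP_{0,N}$ is symmetric, $\PP_0^{\otimes N}$ is the stationary law associated with $\rho_0^{\otimes N}$, and $\lfloor N/k\rfloor\ge N/(2k)$. So \eqref{eq:product}, \eqref{eq:girsanov} and Theorem \ref{thm:static} give
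\begin{equation}\label{eq:final}
\cH\big(\PP_{0,N}^{(k)}\,\big|\,\PP_0^{\otimes k}\big)\le\frac{2k}N\,\cH\big(\PP_{0,N}\,\big|\,\PP_0^{\otimes N}\big)\le\frac{2k}N\Big(\kappa+\frac T4\Big)I_N .
\end{equation}
Theorem \ref{thm:fisher} completes the proof.
\end{proof}

Convergence in total variation follows by Pinsker's inequality. For the model class of \cite[Section 2.1]{ADRU} the bound improves as follows.

\begin{corollary}
Suppose in addition that $\cV(x,\mu)=V_0(x)+\int v(x,y)\,\mu(dy)$ with $v$ bounded. Then
\[
\cH\big(\PP_{0,N}^{(k)}\,\big|\,\PP_0^{\otimes k}\big)\le2(4\kappa+T)\,\|v\|_\infty\,\frac kN .
\]
\end{corollary}

\begin{proof}
Here $\eta_N=0$, and the left side of \eqref{eq:self} is at most $2\|v\|_\infty/N$. So \eqref{eq:trial} and \eqref{eq:identity} give $I_N\le4\|v\|_\infty$. Insert this in \eqref{eq:final}.
\end{proof}

\begin{remark}
Since Q$V$ was used only through \eqref{eq:growth}, the condition on $\bar V'$ can be dropped and $\epsilon=0$ is allowed. Harmonic confinement is therefore covered.
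\end{remark}

\section{The case of a non-normalized derivative}\label{sec:norm}

One could weaken $\cV$iii by imposing its bounds on some version of $\partial_\mu\cV$ that does not satisfy \eqref{eq:norm}. The convergence in Theorem \ref{thm:main} still holds, without the rate. Indeed, \eqref{eq:norm} was used only twice. It gave $\int U\rho_0=\tV(\rho_0)$, which we can arrange by adding a constant to $U$, and it entered Lemma \ref{lem:self}. The following argument proves $I_N/N\to0$ without that lemma. Its passage to the limit is adapted from \cite[Section 5]{ADRU}.

Choose $\theta\in(0,1)$ so small that $\cV(x,\mu)-\theta U(x)$ is bounded below. With $X\sim\rho_{0,N}$, the first equality in \eqref{eq:identity} gives
\[
\lambda_N=\theta\Big(\lambda+\frac{I_N}{2N}\Big)+R_N,\qquad
R_N=(1-\theta)\frac{I(\rho_{0,N})}{2N}+\E\big[\cV(X^1,\mu_X^1)-\theta U(X^1)\big].
\]
Since $\limsup\lambda_N\le\lambda$ by \eqref{eq:trial}, it suffices to show that $\liminf R_N\ge(1-\theta)\lambda$.

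By \eqref{eq:trial}, $\E\int Vd\mu_X=\E V(X^1)$ is bounded, so the pairs $(X^1,\mu_X)$ are tight. Along a subsequence realizing $\liminf R_N$, they converge in law to some $(\xi,\mu)$, and so do the pairs $(X^1,\mu_X^1)$. By symmetry the conditional law of $X^1$ given $\mu_X$ is $\mu_X$. Hence the conditional law of $\xi$ given $\mu$ is $\mu$. By Fatou's lemma and \eqref{eq:tangent}, the lower limit of the expectation in $R_N$ is at least
\[
\E\Big[\tV(\mu)-\theta\int U\,d\mu\Big]\ge(1-\theta)\,\E U(\xi).
\]
Moreover $I(\rho_{0,N})/N\ge I(\law(X^1))$ by convexity, and $I$ is weakly lower semicontinuous. Since $q\ge0$, we conclude that
\[
\liminf R_N\ge(1-\theta)\Big(\tfrac12I(\law(\xi))+\E U(\xi)\Big)\ge(1-\theta)\lambda .
\]

\end{document}
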